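\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}

\title{How much does chemotaxis slow down the spatial spreading in Keller-Segel systems with logistic source and a non-degrading signal?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies solutions with compactly supported initial data of
$$
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u(a-bu),\quad x\in\R^N,\\
0=\Delta v-\lambda v+\mu u,\quad x\in\R^N,
\end{cases}
$$
where $N\ge2$ and $\chi,a,b,\mu>0$. For $\lambda>0$, the known results show no reduction of the Fisher-KPP spreading speed $2\sqrt a$. We prove that in the classical case $\lambda=0$, chemotaxis of any strength destroys linear spreading. For every global solution, $\int_0^t\int_{\R^N}u$ is of exact order $t^N$, instead of $t^{N+1}$. For radial solutions, the spreading speed is zero and we find the exact constant in this growth law. If in addition $b>\chi\mu$, then $u$ converges uniformly to an explicit self-similar profile of radius proportional to $t^{1-1/N}$. If $b\le\chi\mu$, then every radial solution is unbounded. In the plane, a radial solution with $b>\chi\mu$ has total mass asymptotic to $4\pi at/(\chi\mu)$, whatever the value of $b$.
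\end{abstract}

\noindent{\bf Key words.} Keller-Segel system, logistic source, Newtonian attraction, spreading speeds, self-similar profile.

\medskip
\noindent{\bf 2020 Mathematics Subject Classification.} 35B40, 35K57, 35Q92, 92C17.

\section{Introduction}

We consider the chemoattraction system
\begin{equation}\label{KS}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u(a-bu),\quad x\in\R^N,\\
0=\Delta v-\lambda v+\mu u,\quad x\in\R^N,
\end{cases}
\end{equation}
with $\chi,a,b,\mu>0$ and $\lambda\ge0$. It is a version of the model of Keller and Segel \cite{KeSe}. Cells of density $u$ diffuse, reproduce logistically, and climb the gradient of a signal $v$. The signal is secreted at rate $\mu$ and degraded at rate $\lambda$.

For $\chi=0$ the first equation is the Fisher-KPP equation \cite{Fisher,KPP}. A compactly supported population then fills a ball of radius $(2\sqrt a+o(1))t$ at the density $a/b$ (see \cite{ArWe}). A central question about \eqref{KS} is whether chemotaxis changes this picture.

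For $\lambda>0$, the first bounds on wave speeds and spreading speeds were found in \cite{NaPeRy,SaSh1,SaSh2}. Salako, Shen and Xue \cite{SSX} proved that, for $N=1$ and $b>\chi\mu$, the spreading speed is never below $2\sqrt a$, and that it equals $2\sqrt a$ under a further explicit condition. They asked whether the chemical affects the speed in general. Hamel and Henderson \cite{HaHe} proved the lower bound $2\sqrt a$ for bounded solutions of Fisher-KPP equations with a broad class of localized nonlocal drifts. The speed $2\sqrt a$ was also obtained for the fully parabolic system when $b>N\chi\mu/4$ in \cite{ShXu}. See \cite{HeRe,Shen} for later work on traveling waves. Repulsion, in contrast, can speed up the propagation \cite{GHT,HaHe}.

The results just cited do not cover attraction with $\lambda=0$. Yet this is the form in which the Keller-Segel system is usually studied when there is no growth, for instance in the theory of the critical mass \cite{BDP} and of reaction enhancement \cite{KiRy}. The closest earlier result that we know is one-dimensional: Mimura and Ohara \cite{MiOh} found standing waves for certain non-integrable attractive kernels. In dimension $N\ge2$ the Newtonian force decays at infinity, and we shall see that it cannot stop the growth of the population. We shall also see that it always slows this growth down, and by how much.

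\subsection{Statement of the main results}

Throughout the paper, $N\ge2$, $\omega$ is the area of the unit sphere of $\R^N$, and $B_r$ is the ball of radius $r$ centered at $0$. The second equation of \eqref{KS} means that $v=\mu G_\lambda*u$, where $G_\lambda$ is the fundamental solution of $\lambda-\Delta$. In particular $\nabla G_0(x)=-x/(\omega|x|^N)$. Let $C_c^+(\R^N)$ be the set of continuous, compactly supported functions $u_0\ge0$ with $u_0\not\equiv0$. The following facts are standard, and their proof is recalled in section 2.

\begin{prop}\label{prop}
For $u_0\in C_c^+(\R^N)$, \eqref{KS} has a unique maximal solution $u\in C([0,T_{\max});L^1\cap C_0)$ with $u(0,\cdot)=u_0$. For $t>0$ it is smooth and positive, and it decays with its derivatives faster than any exponential of $|x|$, locally uniformly in $t$. If $T_{\max}<\infty$, then $u$ is unbounded. If $b>\frac{N-2}N\chi\mu$, then $T_{\max}=\infty$. If $b>\chi\mu$, then $\limsup_{t\to\infty}\|u(t,\cdot)\|_\infty\le\frac a{b-\chi\mu}$.
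\end{prop}

In particular, all solutions are global when $N=2$.

Our results involve a constant which depends only on the dimension. Let
$$
d(z)=(1-z^{-N})^{2-2/N}\quad\text{for }z\ge1,\qquad d(z)=0\quad\text{for }0\le z\le1.
$$
For $\sigma>0$, let $s_\sigma$ be the solution of
\begin{equation}\label{ode}
s'(z)=\frac{2s}{z+\sqrt{z^2-4d(z)s}},\qquad s(1)=\sigma,
\end{equation}
on the maximal interval $[1,z_\sigma)$ on which $4d(z)s<z^2$. Put
$$
\sigma_N=\sup\{\sigma>0\,|\,z_\sigma=\infty\},\qquad \rho_N=\sigma_N^{-1/2}.
$$
Lemma \ref{l-ode} shows that $0<\rho_N\le2$ and that
$$\rho_2=\sqrt2.$$

The first theorem requires neither symmetry nor smallness.

\begin{tm}\label{T1}
Let $u_0\in C_c^+(\R^N)$ and suppose that $T_{\max}=\infty$.
\begin{itemize}
\item[(1)] There is $C>0$, independent of $b>0$ and of $\lambda\ge0$, such that
$$
\int_0^t\!\!\int_{\R^N}u\le C(1+t)^Ne^{C\sqrt\lambda\,(1+t)}\quad\forall\,t\ge0.
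$$
\item[(2)] Let $\lambda=0$. Define $L(t)$ and $\rho_\pm$ by
$$
\chi\mu\int_0^t\!\!\int_{\R^N}u=|B_{L(t)}|,\qquad
\rho_-=\liminf_{t\to\infty}\frac{L(t)}{\sqrt a\,t},\qquad
\rho_+=\limsup_{t\to\infty}\frac{L(t)}{\sqrt a\,t}.
$$
Then
$$
\rho_N\le\rho_+\le4N+10\qquad\text{and}\qquad\rho_-\rho_+\ge\rho_N^2.
$$
Hence $\int_0^t\int_{\R^N}u$ is of exact order $t^N$.
\item[(3)] Let $\lambda=0$. For every $\eta>0$, the subset of $[0,t]\times\R^N$ where $u\ge\eta$ has measure $O(t^N)$. Consequently
$$
\liminf_{t\to\infty}\inf_{|x|\le ct}u(t,x)=0\quad\forall\,c>0.
$$
\end{itemize}
\end{tm}

\begin{rk}
(1) In the terminology of \cite{SSX}, part (3) says that the lower spreading speed $c_-^*$ is $0$, however small $\chi>0$ is.

(2) Part (1) also gives information for $\lambda>0$. Fix $u_0$, $c>0$, $\eta>0$ and all parameters except $\lambda$. Suppose that $u\ge\eta$ on $B_{ct}$ for all $t\ge t_\lambda$. Then $t\le C'e^{C\sqrt\lambda(1+t)}$ for $t\ge\max\{1,2t_\lambda\}$, which forces $t_\lambda\ge c'\lambda^{-1/2}\ln(1/\lambda)$ for small $\lambda$. So linear spreading sets in very late when the degradation is slow.
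\end{rk}

For radial solutions the lower bounds in Theorem \ref{T1}(2) are attained.

\begin{tm}\label{T2}
Let $\lambda=0$, let $u_0\in C_c^+(\R^N)$ be radial, and suppose that $T_{\max}=\infty$. Then $\rho_-=\rho_+=\rho_N$, and
$$
\lim_{t\to\infty}\sup_{|x|\ge ct}u(t,x)=0\quad\forall\,c>0.
$$
\end{tm}

To describe the shape of the colony when $b>\chi\mu$, let $K=\frac{\chi\mu}{b-\chi\mu}$. Define the decreasing function $\Phi:[0,\infty)\to(0,1]$ and the radius $R(t)$ by
$$
\int_{\Phi(\xi)}^1\frac{(1-r)^{K-1}}r\,dr=\xi,\qquad
R(t)=N^{\frac1N}\rho_N\,a^{\frac12-\frac1N}\,t^{1-\frac1N}.
$$

\begin{tm}\label{T3}
Let $\lambda=0$ and let $u_0\in C_c^+(\R^N)$ be radial.
\begin{itemize}
\item[(1)] If $b>\chi\mu$, then
\begin{equation}\label{mass}
\lim_{t\to\infty}\frac1{t^{N-1}}\int_{\R^N}u(t,x)\,dx=\frac{\omega(\rho_N\sqrt a)^N}{\chi\mu}
\end{equation}
and
\begin{equation}\label{profile}
\lim_{t\to\infty}\sup_{x\in\R^N}\Big|u(t,x)-\frac a{b-\chi\mu}\Phi\Big(\frac{|x|^N}{R(t)^N}\Big)\Big|=0.
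\end{equation}
\item[(2)] If $b\le\chi\mu$, then $u$ is unbounded on $[0,T_{\max})\times\R^N$.
\end{itemize}
\end{tm}

\begin{rk}
(1) For $N=2$, the limit in \eqref{mass} is $4\pi a/(\chi\mu)$ and $R(t)=2\sqrt t$. Thus the colony expands on the scale of the heat equation, at a rate which does not depend on the growth rate $a$.

(2) For $N=2$ and $b=2\chi\mu$, the profile in \eqref{profile} is $\frac a{\chi\mu}e^{-|x|^2/4t}$. This case provides a direct check: $h(t)e^{-|x|^2/4t}$ solves \eqref{KS} exactly whenever $h'=(a-\frac1t-\chi\mu h)h$.

(3) The density at the center tends to $\frac a{b-\chi\mu}$, and not to the carrying capacity $\frac ab$. The standing hypothesis $b>\chi\mu$ of \cite{SSX} is here the exact threshold for boundedness. For $\frac{N-2}N\chi\mu<b\le\chi\mu$, every radial solution is global and unbounded. On a bounded domain with $\lambda>0$, solutions in this range are bounded \cite{TeWi}.
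\end{rk}

\subsection{Discussions}

The mechanism is as follows. When $\lambda=0$, the drift $\chi\nabla v$ is almost divergence free outside the colony. It carries volume into the colony at the rate $\chi\mu\int u$, so $|B_{L(t)}|$ is the volume swallowed up to time $t$. In the variable $X=(|x|^N+L(t)^N)^{1/N}$, the drift disappears from the tail of a radial solution. What remains is a Fisher-KPP equation in the region $X>L(t)$, with a diffusivity $d(X/L)$ which vanishes on the boundary. This boundary advances only while the front feeds it. Therefore the two move together, at a speed $\rho_N\sqrt a$ selected by \eqref{ode}. The mass is proportional to the derivative of the swallowed volume, and so it is of order $t^{N-1}$.

The feedback is negative: a larger $L$ produces a slower front. We turn an upper bound on $L$ into a lower bound, and conversely. These give $\rho_-\rho_+\ge\rho_N^2$ in general, and $\rho_-\rho_+<\rho_N^2$ for radial solutions with $\rho_-<\rho_+$. This excludes oscillations.

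Several tools are adapted from earlier work. Symmetrizing the interaction term is the usual step in virial identities, see \cite{BDP}. Lemma \ref{l-rearr} is a pointwise form, with the logistic term added, of the rearrangement inequality of D\'{\i}az, Nagai and Rakotoson \cite{DNR}. Our exponential barriers follow the Hamilton-Jacobi approach to fronts \cite{EvSo}. Lemma \ref{l-mono} is in the spirit of the reflection argument of Jones \cite{Jo}, and Lemma \ref{l-slope} uses a Bernstein argument similar to Hamilton's gradient estimate \cite{Ham}.

For non-radial data we control only the time integral of the mass. We do not know whether Theorem \ref{T2} or \eqref{mass} holds for such data.

Section 2 collects some preliminary lemmas. Theorems \ref{T1} and \ref{T2} are proved in section 3, and Theorem \ref{T3} in section 4.

\section{Preliminary lemmas}

The functions $\frac{\chi\mu}au(\frac ta,\frac x{\sqrt a})$ and $\chi v(\frac ta,\frac x{\sqrt a})$ solve \eqref{KS} with $(\chi,\mu,a,b,\lambda)$ replaced by $(1,1,1,\frac b{\chi\mu},\frac\lambda a)$. Hence we assume from now on that $\chi=\mu=a=1$, and we write $\rho=\rho_N$. The first equation becomes
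\begin{equation}\label{nondiv}
\cP u=f(u)-\lambda uv,\qquad\text{where}\quad \cP=\partial_t-\Delta+\nabla v\cdot\nabla,\quad f(s)=s-(b-1)s^2.
\end{equation}
We put
$$
M(t)=\frac1\omega\int_{\R^N}u(t,x)\,dx,\qquad\Lambda(t)=\int_0^tM,\qquad\text{so that}\quad L^N=N\Lambda .
$$
Integration of the first equation gives
\begin{equation}\label{Mprime}
M'=M-\frac b\omega\int_{\R^N}u^2\le M.
\end{equation}
We shall also use that
\begin{equation}\label{kernel}
\nabla G_\lambda(x)=-\frac{\vartheta(|x|)\,x}{\omega|x|^N},\qquad e^{-\sqrt\lambda r}\le\vartheta(r)\le1.
\end{equation}
Indeed, for $\lambda>0$ the divergence theorem gives $\vartheta(r)=\lambda\int_{|x|>r}G_\lambda$, while $\lambda\int_{|x_1|>r}G_\lambda=e^{-\sqrt\lambda r}$.

\begin{proof}[Proof of Proposition \ref{prop}]
By \eqref{kernel}, $\|\nabla v\|_\infty\le C(\|u\|_1+\|u\|_\infty)$. The contraction principle, applied to Duhamel's formula, gives a unique maximal solution. It is smooth and positive by parabolic regularity and the maximum principle. By \eqref{Mprime}, it continues as long as it stays bounded. Comparison with the functions $C_ke^{C_kt-kx\cdot e}$, $|e|=1$, gives the decay of $u$, and interior estimates give the decay of its derivatives. For $b>1$, compare $u$ with the solutions of $s'=f(s)$.

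For $b>\frac{N-2}N$ we argue as in \cite{TeWi}. Take $p\in(\frac N2,N)$ with $\frac{p-1}p\le b$. Testing with $u^{p-1}$ gives $\|u(t)\|_p\le e^t\|u_0\|_p$. By the Hardy-Littlewood-Sobolev inequality, $\|\nabla v(t)\|_q\le Ce^t$ with $q=\frac{Np}{N-p}>N$. On bounded time intervals, therefore,
$$
\|u(t)\|_\infty\le\|u_0\|_\infty+C\int_0^t\big(1+(t-s)^{-\frac12-\frac N{2q}}\big)\|u(s)\|_\infty\,ds,
$$
and the singular Gronwall inequality excludes blow-up.
\end{proof}

\begin{lem}\label{l-ode}
\begin{itemize}
\item[(i)] The function $s=s_\sigma$ is $C^2$ and convex, $s'(1)=\sigma$, and
\begin{equation}\label{HJ}
s-zs'+d(z)s'^2=0.
\end{equation}
The number $z_\sigma$ is nonincreasing in $\sigma$. For $1<z<z_\sigma$, the ratio $s_\sigma(z)/(\sigma z)$ is larger than $1$ and nondecreasing in $\sigma$. If $z_\sigma<\infty$, then $s_\sigma(z)\to z_\sigma^2/(4d(z_\sigma))$ as $z\to z_\sigma$.
\item[(ii)] We have $\frac14\le\sigma_N<\infty$. If $\sigma<\sigma_N$, then $z_\sigma=\infty$ and $s_\sigma'$ is bounded.
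\item[(iii)] $\sigma_2=\frac12$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $w=\sqrt{z^2-4ds}$. Then \eqref{ode} gives $2ds'=z-w$ and \eqref{HJ}. Differentiating \eqref{HJ}, we get $ws''=d's'^2\ge0$. Next, $(\ln s)'=2/(z+w)$ lies in $(1/z,2/z)$ for $z>1$, and it is a nondecreasing function of $s$. Hence $s$ is increasing and bounded on bounded intervals, and $s_{\sigma'}/s_\sigma$ is nondecreasing in $z$ when $\sigma'>\sigma$. The remaining assertions follow.

(ii) At a point where $s=z^2/4$ we have $s'<z/2$. So $s_\sigma<z^2/4$ and $z_\sigma=\infty$ if $\sigma<\frac14$. Since $s_\sigma(z)\ge\sigma z$, we have $z_\sigma\le2$ for large $\sigma$. Now let $\sigma<\sigma'<\sigma_N$. Then $s_\sigma\le\frac\sigma{\sigma'}s_{\sigma'}$, so $w\ge cz$ for $s=s_\sigma$. If $s'$ were unbounded, then
$$
\frac1{s'(z)}=\int_z^\infty\frac{d'}w=O(z^{-N-1}),
$$
which contradicts $2ds'\le z$.

(iii) For $N=2$, the function $s=(z^2+1)/4$ solves \eqref{ode} on $[1,\infty)$, with $w=1/z$. So $\sigma_2\ge\frac12$. Its derivative is unbounded, so $\sigma_2\le\frac12$ by (ii).
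\end{proof}

Let $\jp x=\sqrt{1+|x|^2}$. For a smooth function $\psi$, let $\mathcal B_\psi(x,x')=\psi(x')-\psi(x)-\nabla\psi(x)\cdot(x'-x)$.

\begin{lem}\label{l-breg}
If $\psi(x)=e^{\jp x}$, then
$$
\mathcal B_\psi(x,x')\ge\frac{\psi(x)\,|x-x'|^2}{2\jp x}\quad\forall\,x,x'\in\R^N.
$$
\end{lem}

\begin{proof}
Let $s=\jp x-\jp{x'}$. Since $|x-x'|^2-s^2=2(\jp x\jp{x'}-1-x\cdot x')$, we have
$$
\frac{\mathcal B_\psi(x,x')}{\psi(x)}=e^{-s}-1+s+\frac{|x-x'|^2-s^2}{2\jp x}.
$$
If $s\le0$, then $e^{-s}-1+s\ge s^2/2$. If $s\ge0$, then $e^{-s}-1+s\ge s^2/(2+s)$ and $2+s\le1+\jp x\le2\jp x$. In both cases $e^{-s}-1+s\ge s^2/(2\jp x)$.
\end{proof}

In the rest of this section $\lambda=0$. For $y\ge0$, let
$$
n^*(t,y)=\min\Big\{\frac1\omega\int_{\R^N\setminus\Omega}u(t,x)\,dx\ \Big|\ |\Omega|=\omega y\Big\},\qquad A(y)=(Ny)^{2-2/N}.
$$
Then $n^*$ is positive and continuous, and $n^*(t,0)=M(t)$. Moreover $n^*(t,y)=\int_y^\infty u^*(t,y')\,dy'$, where $u^*$ is the decreasing rearrangement of $u$ for the measure $dx/\omega$. Since $u$ is continuous, $u^*$ is continuous in $y$.

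\begin{lem}\label{l-rearr}
Let $t_0>0$ and $y_0\ge0$, and let $\zeta$ be $C^1$ in $t$ and $C^2$ in $y$ near $(t_0,y_0)$. Suppose that $\zeta\le n^*$ at nearby points with $t\le t_0$ and $y\ge0$, with equality at $(t_0,y_0)$. Then, at this point,
$$
\zeta_t-A\zeta_{yy}-M\zeta_y\ge(1-b|\zeta_y|)\,\zeta.
$$
\end{lem}

\begin{proof}
If $y_0=0$, then $\zeta_y\le-\|u(t_0,\cdot)\|_\infty$ and $\zeta_t\ge M'\ge(1-b\|u(t_0,\cdot)\|_\infty)M$. This suffices, because $A(0)=0$.

Let $y_0>0$ and $s=u^*(t_0,y_0)>0$, so that $\zeta_y=-s$. At time $t_0$, choose $\Omega$ with $\{u>s\}\subset\Omega\subset\{u\ge s\}$ and $|\Omega|=\omega y_0$. Then $\zeta(t,y_0)\le\frac1\omega\int_{\R^N\setminus\Omega}u(t,x)\,dx$ for $t\le t_0$, with equality at $t_0$. Recall that $\nabla u$ and $\Delta u$ vanish a.e.\ on each level set of $u$. Hence $F(r)=-\frac1\omega\int_{\{u>r\}}\Delta u$ is continuous for $r>0$, and
$$
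\int_\Omega\nabla\cdot(u\nabla v)=\int_{\R^N}\nabla\cdot\big((u-s)_+\nabla v\big)+s\int_\Omega\Delta v=-s\int_\Omega u\ge-s\omega M.
$$
Since $u\le s$ outside $\Omega$, we obtain
$$
\zeta_t\ge\frac1\omega\int_{\R^N\setminus\Omega}u_t\ge F(s)-sM+(1-bs)\zeta .
$$

It remains to show that $F(s)\ge A(y_0)\zeta_{yy}$. Integration by parts gives
$$
\int_{s'}^sF(r)\,dr=\frac1\omega\int_{\{s'<u<s\}}|\nabla u|^2\quad\text{for }0<s'<s.
$$
So $F(s)\ge0$, and we may assume that $\zeta_{yy}>0$. By the mean value theorem there are $h_j\downarrow0$ with $(n^*-\zeta)_y(t_0,y_0+h_j)\ge0$. Thus $s_j=u^*(t_0,y_0+h_j)$ satisfies $s-s_j\ge h_j(\zeta_{yy}+o(1))$. The set $\{s_j<u<s\}$ has measure at most $\omega h_j$. For $r<s$, the set $\{u>r\}$ has perimeter at least $\omega\sqrt{A(y_0)}$, by the isoperimetric inequality. The coarea formula and the Cauchy-Schwarz inequality then give
$$
\int_{s_j}^sF(r)\,dr\ge\frac{A(y_0)(s-s_j)^2}{h_j}.
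$$
Divide by $s-s_j$ and let $j\to\infty$.
\end{proof}

We shall use the variable $X$ and the coefficient $D$ given by
$$
X=\big(Ny+L(t)^N\big)^{1/N},\qquad D=d\Big(\frac X{L(t)}\Big)=\Big(\frac{Ny}{X^N}\Big)^{2-2/N}\le1.
$$
Note that $X_y=X^{1-N}$ and $X_t=MX_y$. Hence, if $\zeta(t,y)=e^{\psi(t,X)}$, then
\begin{equation}\label{Xform}
\frac{\zeta_t-A\zeta_{yy}-M\zeta_y}\zeta=\psi_t-D\Big(\psi_{XX}+\psi_X^2-\frac{N-1}X\psi_X\Big).
\end{equation}

We now turn to radial solutions.

\begin{lem}\label{l-mono}
Let $u_0$ be radial and supported in $B_{r_0}$. Then $u(t,r_1)\ge u(t,r_2)$ whenever $0\le r_1\le r_2$ and $r_1+r_2\ge2r_0$.
\end{lem}

\begin{proof}
For $r>0$ we have $u_t=u_{rr}+Wu_r+f(u)$ with $W=\frac{N-1}r-v_r\ge0$. Fix $T<T_{\max}$, and let $C$ exceed the Lipschitz constant of $f$ on the range of $u$ for $t\le T$. On the stated set of $(r_1,r_2)$, the function $w=e^{-Ct}(u(t,r_1)-u(t,r_2))$ is nonnegative at $t=0$. If it takes negative values for $t\le T$, then it attains a negative minimum at a point with $t>0$ and $r_1<r_2$.

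Suppose that $r_1>0$. The directions $(1,0)$, $(0,1)$ and $\pm(1,-1)$ are admissible. They give $u_r(r_1)\ge0\ge u_r(r_2)$ and $u_{rr}(r_1)\ge u_{rr}(r_2)$. Suppose that $r_1=0$. Then $u_r(0)=0$, and the directions $(0,1)$ and $(1,-1)$ give $u_r(r_2)=0$. Hence $\Delta u(0)\ge0\ge u_{rr}(r_2)$. In both cases $u_t-f(u)$ is at least as large at $r_1$ as at $r_2$. So $w_t>0$, a contradiction.
\end{proof}

We regard a radial solution as a function of $t$ and $y=|x|^N/N$, and put
$$
n(t,y)=\int_y^\infty u\,dy',\qquad E(t,y)=\int_y^\infty u^2\,dy',\qquad y_*=\frac{(2r_0)^N}N.
$$
On radial functions, $\Delta=A\partial_y^2+A'\partial_y$ and $\nabla v\cdot\nabla=-(M-n)\partial_y$. Integrating the first equation of \eqref{KS} over the exterior of a ball, we find
\begin{equation}\label{neq}
n_t-An_{yy}-Mn_y=n+nu-bE.
\end{equation}
By Lemma \ref{l-mono},
\begin{equation}\label{mono}
n=n^*,\qquad yu\le M,\qquad E\le un,\qquad u(t,y+1)\le n(t,y)\qquad\text{for }y\ge y_*.
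\end{equation}

\begin{lem}\label{l-grad}
If $u$ is radial, global and bounded, then $\int_{\R^N}|\nabla u|^2\le C(1+M^{1-1/N})$ for $t\ge1$.
\end{lem}

\begin{proof}
Since $-v_{rr}=u+\frac{N-1}rv_r\le u$, we have
$$
\cP|\nabla u|^2\le2(f'(u)-v_{rr})|\nabla u|^2\le C_1|\nabla u|^2,\qquad \cP u^2\le C-2|\nabla u|^2.
$$
So $w=|\nabla u|^2+C_1u^2$ satisfies $\cP w\le C-C_1w$, and $\nabla u$ is bounded for $t\ge1$. By Lemma \ref{l-mono},
$$
\int_0^\infty u_r^2\,r^{N-1}dr\le C-C\int_{2r_0}^\infty u_r\,r^{N-1}dr\le C+C\int_0^\infty u\,r^{N-2}dr.
$$
Now split the last integral at $r=M^{1/N}$.
\end{proof}

\section{Spreading speeds}

In this section we prove Theorems \ref{T1} and \ref{T2}. All solutions are global.

\begin{proof}[Proof of Theorem \ref{T1}(1)]
Let $I_j(t)=\frac1\omega\int e^{j\jp x}u\,dx$ for $j=1,2$. For $\psi=e^{j\jp x}$, \eqref{kernel} and the antisymmetry of $\psi(x')-\psi(x)$ give
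\begin{equation}\label{virial}
\int u\nabla v\cdot\nabla\psi=-\frac1\omega\iint\frac{\vartheta(|x-x'|)}{|x-x'|^N}\,\mathcal B_\psi(x,x')\,u(x)u(x')\,dx\,dx'.
\end{equation}
This is nonpositive, because $\psi$ is convex. Since $\Delta\psi\le(j^2+jN)\psi$, we get $I_2'\le(2N+5)I_2$. Hence
$$
\ell(t):=\ln I_2(0)+(2N+5)t-\ln I_1(t)\ \ge\ \ln\frac{I_2}{I_1}\ \ge\ \ln\frac{I_1}M\ \ge\ 1,
$$
where the middle step is the Cauchy-Schwarz inequality. By Jensen's inequality, the mean of $\jp x$ is therefore at most $\ell$ for each of the probability densities $e^{\jp x}u/(\omega I_1)$ and $u/(\omega M)$.

The function $k(r)=r^{1-N}e^{-\sqrt\lambda r}$ is convex and decreasing. Since $N\ge2$, Lemma \ref{l-breg} gives, for $j=1$,
$$
\frac{\vartheta(|x-x'|)}{|x-x'|^N}\,\mathcal B_\psi(x,x')\ge\frac12e^{\jp x}\,k\big(\jp x+\jp{x'}\big).
$$
So \eqref{virial} and Jensen's inequality yield $I_1'\le(N+2)I_1-\frac12I_1Mk(2\ell)$. Thus $2\ell'\ge Mk(2\ell)$. In particular $\ell$ is increasing, and integration gives
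$$
L^N=N\Lambda\le(2\ell)^Ne^{2\sqrt\lambda\,\ell}.
$$
Let $\bar\ell(t)=|\ln I_2(0)|+(2N+5)t$. At times when $M\ge1$ we have $I_1\ge1$, and so $\ell\le\bar\ell$. Apply this at the last such time in $[0,t]$, if there is one. Afterwards $\Lambda$ grows by at most $t$. Hence
\begin{equation}\label{Lup}
L(t)^N\le(2\bar\ell(t))^Ne^{2\sqrt\lambda\,\bar\ell(t)}+Nt\quad\forall\,t\ge0,
\end{equation}
which proves (1).
\end{proof}

From now on $\lambda=0$. By \eqref{Lup},
\begin{equation}\label{apriori}
\rho_+\le4N+10\qquad\text{and}\qquad\Lambda(t)\le Ct^N\quad\text{for }t\ge1.
\end{equation}
The next lemma turns an upper bound for $L$ into a lower bound for the tail. It needs no symmetry.

\begin{lem}\label{l-low}
Let $\beta\ge\rho$, and suppose that $L(t)\le\beta t$ for large $t$. Let $\sigma>\sigma_N$, $1<z_1<z_\sigma$ and $\ep>0$. Then, for large $t$,
$$
\ln n^*(t,y)\ge(1-\ep)t-\beta^2t\,s_\sigma\Big(\frac X{\beta t}\Big)\quad\text{whenever}\quad1\le\frac X{\beta t}\le z_1.
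$$
\end{lem}

\begin{proof}
Take $0<\delta<\sigma-\sigma_N$ such that $\kappa:=(\beta^2+3)\delta<\ep$. We have $z_\sigma<\infty$. By Lemma \ref{l-ode}(i), we may increase $z_1$ so that
\begin{equation}\label{z1}
s_\sigma(z_1)-\frac{z^2}{4d(z)}\ge-\delta\quad\text{on }[z_1,z_\sigma].
\end{equation}
Choose $h\in C^2([0,z_\sigma])$, with $h'<0$ and $h(z_\sigma)=0$, such that $S=-\ln h$ satisfies
$$
S=s_\sigma\ \text{ on }[1,z_1],\qquad S\ge\sigma-\delta\ \text{ and }\ S'\le\sigma\ \text{ on }[0,1].
$$
This is possible because $s_\sigma(1)=s_\sigma'(1)=\sigma$ and $s_\sigma''(1)\ge0$. Note that $S''=S'^2-h''/h\le C(1+S'^2)$. With $z=X/(\beta t)$ and $\eta>0$, let
$$
\zeta=\eta\exp\big((1-\kappa)t-\beta^2tS(z)\big)\ \text{ for }z<z_\sigma,\qquad\zeta=0\ \text{ for }z\ge z_\sigma.
$$
For large $t$ we have $d(z)\le D\le1$. So, where $\zeta>0$, \eqref{Xform} gives
$$
\frac{\zeta_t-A\zeta_{yy}-M\zeta_y}\zeta\le1-\kappa-\beta^2\Big[S-zS'+\Big(1-\frac Ct\Big)d(z)S'^2\Big]+\frac Ct.
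$$
The bracket is at least $-\delta-O(1/t)$. This follows from the choice of $S$ on $[0,1]$, from \eqref{HJ} on $[1,z_1]$, and from \eqref{z1} on $[z_1,z_\sigma)$ after minimizing over $S'$. So the right side is at most $1-2\delta$ for $t\ge t_0$, where $t_0\ge\beta^{-2}$ does not depend on $\eta$.

Since $h\le e^{-\sigma_N}$ and $\beta^2\sigma_N\ge1$, we have, for $t\ge t_0$,
$$
|\zeta_y|=\eta\beta|h'|\,h^{\beta^2t-1}e^{(1-\kappa)t}X^{1-N}\le C\eta.
$$
Choose $\eta$ so small that $b|\zeta_y|\le\delta$ and that $\zeta<n^*$ at $t=t_0$. The support of $\zeta$ is bounded on bounded time intervals, and a first contact of $\zeta$ with $n^*$ would contradict Lemma \ref{l-rearr}. Hence $\zeta<n^*$ for $t\ge t_0$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(2) and (3)]
Let $\beta>\max\{\rho,\rho_+\}$, $\sigma>\sigma_N$ and $\ep>0$. For large $T$, let $Y=(\beta T)^N/N$, and let $p$ solve
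$$
p'=p(1-2bp),\qquad p(T)=e^{(1-2\ep-\beta^2\sigma)T}.
$$
Put $\zeta(t,y)=p(t)(Y-\Lambda(t)-y)_+$. We have $\zeta<n^*$ at $t=T$, by Lemma \ref{l-low} at $X=\beta T$ and the monotonicity of $n^*$ in $y$. Where $\zeta>0$,
$$
\zeta_t-A\zeta_{yy}-M\zeta_y=(1-2b|\zeta_y|)\zeta.
$$
So $\zeta<n^*$ for $t\ge T$, by Lemma \ref{l-rearr}. At $y=0$ this gives $\Lambda'\ge p(Y-\Lambda)$. Hence
$$
Y-\Lambda(t)\le Y\exp\Big(-\int_T^tp\Big)=Y\big(1+2bp(T)(e^{t-T}-1)\big)^{-1/(2b)}.
$$
At $t=(\beta^2\sigma+3\ep)T$, the right side is $o(Y)$ as $T\to\infty$. Therefore $\rho_-\ge\beta/(\beta^2\sigma+3\ep)$. Passing to the limit in $\ep$, $\sigma$ and $\beta$, we get
$$
\rho_-\max\{\rho,\rho_+\}\ge\rho^2.
$$
Since $\rho_-\le\rho_+$, this implies $\rho_+\ge\rho$ and $\rho_-\rho_+\ge\rho^2$. Together with \eqref{apriori}, this proves (2).

Part (3) follows from \eqref{apriori} and Chebyshev's inequality, since the set $\{(s,x)\,|\,t/2\le s\le t,\ |x|\le cs\}$ has measure of order $t^{N+1}$.
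\end{proof}

For radial solutions we can also turn a lower bound for $L$ into an upper bound for the tail. The difficulty is the term $nu$ in \eqref{neq}, which has the wrong sign. We make the barrier steep where this term is not small, and then control it by the logistic damping.

\begin{lem}\label{l-up}
Let $u_0$ be radial, let $\alpha>0$, and suppose that $L(t)\ge\alpha t$ for $t\ge t_0\ge1$. Let $\sigma<\sigma_N$ and $\ep>0$. Then, for large $t$,
$$
\ln n(t,y)\le(1+\ep)t-\alpha^2t\,s_\sigma\Big(\frac X{\alpha t}\Big)\quad\forall\,y\ge0.
$$
\end{lem}

\begin{proof}
Write $s=s_\sigma$, $z=X/(\alpha t)\ge1$ and $\theta=\ln(n/t^{N-1})$. Recall that $\sigma\le s'\le C$. Let $0<\eta<1<k$. Choose a smooth function $\Theta$ such that
$$
\frac1k\le\Theta'\le1,\qquad\Theta(\theta)=\theta\ \text{ for }\theta\le\ln\eta,\qquad\Theta'(\theta)=\frac1k\ \text{ for }\theta\ge\ln\eta+1.
$$
In this proof $C$ does not depend on $\eta$ or $k$. For $t\ge t_0$, let
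$$
F(t,y)=\Theta(\theta)+\alpha^2t\,s(z),\qquad H(t)=\max_{y\ge0}F(t,y).
$$
By the decay of $u$, we have $F\to-\infty$ as $y\to\infty$, locally uniformly in $t$. So $H$ is locally Lipschitz, and for a.e.\ $t$, $H'(t)$ equals $\partial_tF$ at a maximum point $y$. Fix such a pair $(t,y)$.

\smallskip
\noindent{\bf Step 1.} We show that, at this point,
\begin{equation}\label{Hprime}
H'\le1+\frac Ct+\frac{Cn}{X^{N-1}}+C_{k,\eta}\,D\,{\bf 1}_{\{\theta>\ln\eta\}}.
\end{equation}
If $y=0$, then $X=L$ and $L'=n/X^{N-1}$. So \eqref{Hprime} follows from \eqref{Mprime} and $s-zs'\le0$.

If $y>0$, we use the variables $(t,X)$. At the maximum, $\Theta'\theta_X=-\alpha s'$ and, by the convexity of $s$, $\Theta'\theta_{XX}\le-\Theta''\theta_X^2$. The first relation reads
\begin{equation}\label{contact}
\Theta'u=\alpha s'\,\frac n{X^{N-1}}.
\end{equation}
By \eqref{Xform} and \eqref{neq},
$$
\Theta'\theta_t\le D\Big((\Theta'-\Theta'')\theta_X^2+\frac{(N-1)\alpha s'}X\Big)+\Theta'(1+u).
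$$
Also $\partial_t(\alpha^2ts)=-\alpha^2d(z)s'^2\le-\alpha^2Ds'^2$, by \eqref{HJ} and $L\ge\alpha t$. Adding these, we get
$$
H'\le1+\frac Ct+\frac{Cn}{X^{N-1}}+\alpha^2s'^2D\Big(\frac{\Theta'-\Theta''}{\Theta'^2}-1\Big).
$$
The last term vanishes if $\theta\le\ln\eta$, and \eqref{Hprime} follows.

\smallskip
\noindent{\bf Step 2.} We estimate the last two terms of \eqref{Hprime}. Note that $D\le Ny/X^N$. If $y\le y_*$, this is at most $Ct^{-N}$. If $y>y_*$ and $\theta>\ln\eta$, then $u\ge\alpha\sigma\eta(t/X)^{N-1}$ by \eqref{contact}, and $y\le M/u$ by \eqref{mono}. In either case,
\begin{equation}\label{Dterm}
D\,{\bf 1}_{\{\theta>\ln\eta\}}\le\frac{C(1+M)}{\eta t^N}.
\end{equation}

If $\theta\le\ln\eta+2$, then $n/X^{N-1}\le C\eta$. Otherwise, compare the values of $F$ at $X$ and at $X'=X+1/(k\alpha\sigma)$. This gives $\Theta(\theta(X'))\le\Theta(\theta)-1/k=\Theta(\theta-1)$. So a mass of at least $n/2$ lies in a $y$-interval of length at most $CX^{N-1}/k$. By the Cauchy-Schwarz inequality, $n^2\le CX^{N-1}E(t,0)/k$. In either case,
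\begin{equation}\label{nterm}
\frac n{X^{N-1}}\le C\eta+\frac C{\sqrt k}\Big(1+\frac{E(t,0)}{t^{N-1}}\Big).
\end{equation}

\smallskip
\noindent{\bf Step 3.} By \eqref{Mprime} and \eqref{apriori}, $b\int_0^tE(\cdot,0)\le\Lambda(t)+M(0)\le Ct^N$. Integration by parts then gives
$$
\int_{t_0}^T\frac{E(t,0)}{t^{N-1}}\,dt\le CT,\qquad\int_{t_0}^T\frac{1+M}{t^N}\,dt\le C(1+\ln T).
$$
By \eqref{Hprime}, \eqref{Dterm} and \eqref{nterm}, $H(T)\le(1+C\eta+Ck^{-1/2})T+O(\ln T)$. Finally, \eqref{Mprime} gives $M(t)\le e\Lambda(t)\le Ct^N$. Hence $\Theta(\theta)\ge\min\{\theta,\ln\eta\}\ge\ln n-O(\ln t)$. It remains to choose $\eta$ small and $k$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $T_j\to\infty$ with $L(T_j)/T_j\to\rho_+$, and let $t_j$ be the last time in $[0,T_j]$ at which $M\ge1$. Then $\Lambda(t_j)\ge\Lambda(T_j)-T_j$. So $t_j\to\infty$ and $L(t_j)/t_j\to\rho_+$. Apply Lemma \ref{l-up} at $(t_j,0)$ with $\alpha<\rho_-$. Letting $j\to\infty$, $\ep\to0$ and $\alpha\to\rho_-$, we obtain
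\begin{equation}\label{key}
\rho_-^2\,s_\sigma\Big(\frac{\rho_+}{\rho_-}\Big)\le1\quad\forall\,\sigma<\sigma_N.
\end{equation}
Suppose that $\rho_-<\rho_+$. By Lemma \ref{l-ode}(i), there is $c_0>0$ such that the left side of \eqref{key} is at least $(1+c_0)\sigma\rho_-\rho_+$ for $\sigma_N/2\le\sigma<\sigma_N$. Hence $\rho_-\rho_+<\rho^2$, contrary to Theorem \ref{T1}(2). So $\rho_-=\rho_+\ge\rho$, and \eqref{key} gives $\rho_-\le\rho$.

Let $c>0$ and $\alpha<\rho$. If $|x|\ge ct/2$ and $t$ is large, then $X/(\alpha t)\ge(1+(c/2\rho)^N)^{1/N}>1$. Apply Lemma \ref{l-up} with $(\alpha,\sigma,\ep)$ close to $(\rho,\sigma_N,0)$, and use $s_\sigma(z)\ge\sigma z$ and \eqref{mono}. We find $c'>0$ such that
\begin{equation}\label{tail}
n+u\le e^{-c't}\quad\text{for }|x|\ge ct\text{ and large }t.
\end{equation}
This completes the proof.
\end{proof}

\section{Asymptotic profiles}

In this section $\lambda=0$ and $u_0$ is radial, and we prove Theorem \ref{T3}. Section 3 determines $\ln n$ only up to $o(t)$, which is too rough to describe the colony. We first find the slope of $\ln n$ at distances of order $t$ from the origin. We then carry this slope inward to the edge of the colony. Inside the colony, diffusion turns out to be negligible.

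Fix $z_*\in(1,z_{2\sigma_N})$, and let $s_*=s_{\sigma_N}$ on $[1,z_*]$.

\begin{lem}\label{l-slope}
Let $u$ be global. Then, as $t\to\infty$,
$$
\frac{X^{N-1}u}n-\rho\,s_*'\Big(\frac X{\rho t}\Big)\to0,
$$
uniformly for $X/(\rho t)$ in compact subsets of $(1,z_*)$.
\end{lem}

\begin{proof}
For large $T$, let $\tau=t/T$, $\xi=X/T$ and $\varphi(\tau,\xi)=T^{-1}\ln n$, so that $\varphi_\xi=-X^{N-1}u/n$. Let $0\le\zeta\le1$ be a smooth function whose support $\Sigma$ is a compact subset of $\{\tau>0,\ 1<\xi/(\rho\tau)<z_*\}$. By Theorem \ref{T2}, Lemmas \ref{l-low} and \ref{l-up} apply with $\alpha$ and $\beta$ arbitrarily close to $\rho$. Letting also $\sigma\to\sigma_N$, we get, uniformly on $\Sigma$ as $T\to\infty$,
$$
\varphi\to\varphi^*:=\tau-\rho^2\tau s_*\Big(\frac\xi{\rho\tau}\Big),\qquad D\to D^*:=d\Big(\frac\xi{\rho\tau}\Big)>0.
$$
Moreover $D_\xi$ is bounded on $\Sigma$, and $\varphi^*_\tau=D^*(\varphi_\xi^*)^2+1$ by \eqref{HJ}. By \eqref{Xform} and \eqref{neq},
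$$
\varphi_\tau=\frac DT\varphi_{\xi\xi}+D\varphi_\xi^2-\kappa\varphi_\xi+1-\frac{bE}n,\qquad\kappa=\frac{(N-1)D}{T\xi}+\frac n{X^{N-1}}.
$$
By \eqref{mono} and \eqref{tail}, the functions $\kappa$, $\kappa_\xi$ and $E/n$ tend to $0$ uniformly on $\Sigma$. Also $|(E/n)_\xi|=T(u-E/n)|\varphi_\xi|\le|\varphi_\xi|$. So $w=\varphi-\varphi^*$ and $q=w_\xi$ satisfy
$$
w_\tau=\frac DTw_{\xi\xi}+Dq^2+Bq+r,
$$
where $B=2D\varphi^*_\xi-\kappa$ and $B_\xi$ are bounded, $r\to0$ uniformly, and $|r_\xi|\le C(1+|q|)$. With $\cL=\partial_\tau-\frac DT\partial_\xi^2-(2Dq+B)\partial_\xi$, we have
$$
\cL w=-Dq^2+r,\qquad\cL q=\frac{D_\xi}Tq_\xi+D_\xi q^2+B_\xi q+r_\xi.
$$

Let $\ep>0$ and $k\ge1$, and consider a maximum point of $F=\pm\zeta q+kw$ on $\Sigma$. Suppose that $\pm\zeta q>\ep$ there. Then the point is interior, $|q|>\ep$ and $1/\zeta<|q|/\ep$. So $F_\xi=0$ gives $|q_\xi|\le Ckq^2/\ep$. Therefore
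$$
0\le\cL F\le C(1+q^2)+\frac{Ck}{\ep T}q^2-kDq^2+kr.
$$
This is impossible if first $k=k(\ep)$ and then $T$ are chosen large. Hence $\zeta|q|\le\ep+2k\max_\Sigma|w|$ on $\Sigma$. It follows that $\zeta q\to0$ uniformly, which is the assertion.
\end{proof}

Let $M_*(t)=\rho^Nt^{N-1}$.

\begin{lem}\label{l-edge}
Let $b>1$ and $\nu=n/M_*$. There is $k>0$ such that, uniformly in $x$ as $t\to\infty$,
\begin{equation}\label{edge}
\frac u{1+ku}\le\nu+o(1)\qquad\text{and}\qquad\nu-k\nu^2\le u+o(1).
\end{equation}
\end{lem}

\begin{proof}
Fix $k\ge6b+12$ such that $k\ge2b(1+k\|u\|_\infty)^{1/2}$. Put
$$
g(s)=\frac s{1+ks},\qquad P(s)=s-ks^2.
$$
Given $0<\ep<\frac14$, we choose $\delta>0$ small and then $T$ large. Constants do not depend on $\delta$ or $T$. We prove \eqref{edge} at time $T$. For this purpose we write $J=M_*(T)$, and $\nu=n/J$ at all times.

\smallskip
\noindent{\bf Step 1.} We set up the comparison. Let
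$$
t_0=(1-\delta)T,\qquad Y_0=\frac{(\rho(1-\delta/2)T)^N}N,\qquad Y_1=\frac{(\rho(1+\delta)T)^N}N,
$$
and let $\mathcal D$ be the set of $(t,x)$ with $t_0\le t\le T$ and $y\le y_1(t):=Y_1-\Lambda(t)$. By Theorem \ref{T2}, $y\le C\delta T^N$ on $\mathcal D$. So, on $\mathcal D$,
\begin{equation}\label{small}
\frac A{J^2}\le C\delta\le\frac1{k^2},\qquad0\le\frac{A'}J\le\frac{C_0}T.
\end{equation}
Define
$$
Z=\exp\Big(3(t-t_0)-\frac kJ\big(y+\Lambda(t)-Y_0\big)\Big).
$$
The functions $\nu$ and $Z$ are $C^2$ in $x$, also at the origin. By \eqref{neq} and a direct computation,
$$
\cP\nu=\nu-\frac{bE}J+\frac{A'u}J,\qquad\cP Z=\Big(3-k\nu-\frac{k^2A}{J^2}+\frac{kA'}J\Big)Z.
$$
In particular, $\cP Z\ge Z$ at points of $\mathcal D$ where $\nu\le1/k$.

At each point of the parabolic boundary of $\mathcal D$,
\begin{equation}\label{bdry}
\text{either}\quad Z\ge1\quad\text{or}\quad|u-\nu|<\ep\nu.
\end{equation}
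Indeed, $Z\ge1$ if $t=t_0$ and $y+\Lambda\le Y_0$. On the rest of this boundary,
$$
\frac{1-\delta/2}{1-\delta}\le\frac X{\rho t}\le\frac{1+\delta}{1-\delta},
$$
and we apply Lemma \ref{l-slope} together with $\rho^2s_*'(1)=1$.

\smallskip
\noindent{\bf Step 2.} We show that $F:=c\nu+Z-g(u)>0$ on $\mathcal D$, where $c=(1+\ep)e^{(t-t_0)/T}$.

By \eqref{bdry}, $F>0$ on the parabolic boundary. Suppose that $F$ has a first zero $(t,y)$. There $\cP F\le0$, $\nu\le1/k$ and $Z\le u$. For $y\le y'\le y_1$,
$$
g(u(t,y'))\le c\nu(t,y')+Z(t,y)\le g(u(t,y)).
$$
Use the middle expression as the variable of integration on $[y,y_1]$, and use \eqref{mono} and \eqref{tail} on $[y_1,\infty)$. This gives
$$
\frac{cE}J\le\int_0^{g(u)}g^{-1}(r)\,dr+c\,u(t,y_1)\,\nu\le\int_0^usg'(s)\,ds+\frac{c\nu}{2bT}.
$$
Since $c\nu+Z=g(u)$ and $|g''|\le2k$, it follows that
$$
\cP F>g(u)-g'(u)f(u)-b\int_0^usg'(s)\,ds-2k|\nabla u|^2.
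$$
Now $g-g'f\ge g-ug'=kg^2$. Next, since $\ln(1+s)\le s/\sqrt{1+s}$ for $s\ge0$,
$$
b\int_0^usg'(s)\,ds\le bg(u)\frac{\ln(1+ku)}k\le bg(u)^2(1+ku)^{1/2}\le\frac k2g(u)^2.
$$
Finally, $\nabla F=0$ gives $g'(u)\nabla u=-(cu+kZ)\nabla y/J$, where $|\nabla y|^2=A$. Since $u$ is bounded, \eqref{small} yields $|\nabla u|^2\le C\delta g(u)^2$. Thus $\cP F>0$ if $\delta$ is small, a contradiction.

\smallskip
\noindent{\bf Step 3.} We show that $F:=u+Z-cP(\nu)>0$ on $\mathcal D$, where now $c=(1-\ep)e^{-C_0(t-t_0)/T}\in[\frac12,1]$.

Again $F>0$ on the parabolic boundary. At a first zero we have $\nu<1/k$, $|P'(\nu)|\le1$ and $u\le cP(\nu)\le\nu$. If $P'(\nu)<0$, then $\nu>1/(2k)$, and Lemma \ref{l-mono} gives
$$
\frac EJ\le u\nu+\frac{y_*\|u\|_\infty^2}J\le2\nu^2.
$$
So $cP'(\nu)E/J\ge-2\nu^2$ in all cases. By \eqref{small}, $cP'(\nu)A'u/J\le C_0u/T\le-c'P(\nu)$. Therefore
\begin{align*}
\cP F&=f(u)+\cP Z-c'P(\nu)-cP'(\nu)\Big(\nu-\frac{bE}J+\frac{A'u}J\Big)-2ck\frac{Au^2}{J^2}\\
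&\ge\big(u+Z-cP(\nu)\big)+\Big(ck-3b-\frac2k\Big)\nu^2>0,
\end{align*}
a contradiction.

\smallskip
\noindent{\bf Step 4.} By Theorem \ref{T2}, $(\Lambda(T)-Y_0)/J\ge\delta T/3$. Since $k\ge12$, we get $Z\le e^{-\delta T}$ at $t=T$. For small $\delta$, both functions $c$ are within $2\ep$ of $1$. Also $g$ and $P$ are bounded above by $1$. So Steps 2 and 3 give \eqref{edge} at time $T$ for $y\le y_1(T)$, with an error at most $C\ep$. For $y\ge y_1(T)$, both $u$ and $\nu$ tend to $0$ by \eqref{tail}. Since $\ep$ is arbitrary, the lemma follows.
\end{proof}

Both parts of Theorem \ref{T3} use the following identity. If $\Gamma(t,s)$ is smooth and $\Gamma(t,0)=0$, then \eqref{nondiv} and $\Delta v=-u$ give
\begin{equation}\label{renorm}
\frac d{dt}\int_{\R^N}\Gamma(t,u)=\int_{\R^N}\big(\Gamma_t+f(u)\Gamma_s-u\Gamma\big)-\int_{\R^N}\Gamma_{ss}|\nabla u|^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}(1)]
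Here $K=1/(b-1)$ and $f(s)=s(1-s/K)$. Let $Q=M/M_*$, and let $k$ and $g$ be as in Lemma \ref{l-edge}.

\smallskip
\noindent{\bf Step 1.} We show that $Q\ge q_0:=\frac12g(\frac1{2b})$ for large $t$. If $t$ is large and $Q(t)\le q_0$, then \eqref{edge} gives $\|u(t,\cdot)\|_\infty\le\frac1{2b}$. So $M'\ge M/2$ and $Q'\ge Q/4$ at such times, and the claim follows.

\smallskip
\noindent{\bf Step 2.} We show that, for every smooth bounded function $\gamma$,
\begin{equation}\label{weak}
W_\gamma(t):=\frac1{M_*(t)}\int_0^\infty u\gamma(u)\,dy\ \longrightarrow\ \bar W_\gamma:=\int_0^K\gamma(s)\Big(1-\frac sK\Big)^{K-1}ds.
\end{equation}
The flow of $f$ is $U(\tau,s)=se^\tau/(1+s(e^\tau-1)/K)$. Let
$$
\Gamma(\tau,s)=U\gamma(U)\exp\Big(-\int_0^\tau U\Big)=s\,\Psi_\tau(s),\qquad
\Psi_\tau(s)=\frac{e^\tau\gamma(U(\tau,s))}{(1+s(e^\tau-1)/K)^{K+1}}.
$$
Then $\Gamma_\tau=f\Gamma_s-s\Gamma$. Fix $\tau\ge1$, and apply \eqref{renorm} to $\Gamma(t+\tau-t',s)$ for $t\le t'\le t+\tau$. By Lemma \ref{l-grad} and \eqref{Mprime}, the gradient term contributes $O(1+M(t)^{1-1/N})$. At time $t$, use $\nu=n/M_*$ as the variable of integration. As $t\to\infty$, we obtain
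\begin{equation}\label{rec}
(1+o(1))\,W_\gamma(t+\tau)=\int_0^{Q(t)}\Psi_\tau(u)\,d\nu+o(1)(1+Q(t)).
\end{equation}

Let $\nu_1=\min\{\frac{q_0}2,\frac1{2k}\}$. By Step 1 and the boundedness of $u$, the point where $\nu=\nu_1$ satisfies $y\ge y_*$ for large $t$. By \eqref{edge} and Lemma \ref{l-mono}, it follows that $u\ge\nu_1/3$ wherever $\nu\ge\nu_1$. So this range contributes at most $Ce^{-K\tau}Q(t)$ to the integral in \eqref{rec}, with $C$ independent of $\tau$.

For $\nu\le\nu_1$, \eqref{edge} shows that $u$ is within $o(1)$ of the interval $[\nu-k\nu^2,\frac\nu{1-k\nu}]\subset[\frac\nu2,2\nu]$. Let $\Psi_\tau^\pm(\nu)$ be the maximum and the minimum of $\Psi_\tau$ on this interval. Substitute $\nu=e^{-\tau}r$. By dominated convergence, with the majorant $C(1+r/(4K))^{-K-1}$,
$$
\lim_{\tau\to\infty}\int_0^{\nu_1}\Psi_\tau^\pm(\nu)\,d\nu=\int_0^\infty\gamma\Big(\frac r{1+r/K}\Big)\frac{dr}{(1+r/K)^{K+1}}=\bar W_\gamma.
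$$
Hence there are numbers $\ep_\tau$, tending to $0$ as $\tau\to\infty$, such that for each $\tau$ and all large $t$,
$$
|W_\gamma(t+\tau)-\bar W_\gamma|\le\ep_\tau(1+Q(t)).
$$
For $\gamma=1$ we have $W_\gamma=Q$. Taking $\tau$ with $\ep_\tau\le\frac12$, we see that $Q$ is bounded. Letting $t\to\infty$ and then $\tau\to\infty$, we obtain \eqref{weak}. In particular $Q\to1$, which is \eqref{mass}.

\smallskip
\noindent{\bf Step 3.} The limit measure in \eqref{weak} has no atoms. So \eqref{weak} also holds for $\gamma(r)=r^{-1}{\bf 1}_{\{r>s\}}$, where $0<s<K$. This gives
$$
\frac{|\{y\,|\,u(t,y)>s\}|}{M_*(t)}\to\int_{s/K}^1\frac{(1-r)^{K-1}}r\,dr=\Phi^{-1}\Big(\frac sK\Big).
$$
By Lemma \ref{l-mono}, the set on the left is an interval starting at $0$ when $t$ is large. Apply this to the points $s$ of an arbitrarily fine finite grid in $(0,K)$, and recall that $\limsup_{t\to\infty}\|u(t,\cdot)\|_\infty\le K$. We conclude that $u(t,y)-K\Phi(y/M_*(t))\to0$ uniformly in $y$. Since $y/M_*(t)=|x|^N/R(t)^N$, this is \eqref{profile}.
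\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(2)]
Let $b\le1$, and suppose that $u$ is bounded. Then it is global. The function
$$
\Gamma(s)=\exp\Big(\int_0^s\frac{dr}{1+(1-b)r}\Big)-1
$$
is smooth on $[0,\infty)$ and satisfies $f\Gamma'-s\Gamma=s$. Let $V(t)=\frac1\omega\int\Gamma(u)\,dx$. Then $0\le V\le CM$. By \eqref{renorm} and Lemma \ref{l-grad},
$$
V'\ge M-C(1+M^{1-1/N})\ge\frac M2-C\quad\text{for }t\ge1.
$$
Hence $C\Lambda'\ge\Lambda/2-Ct$ for $t\ge1$. By Theorem \ref{T1}(2), the right side is at least $\Lambda/4$ for large $t$. So $\Lambda$ grows exponentially, which contradicts \eqref{apriori}.
\end{proof}

\end{document}
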